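\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\cf}{cf}
\newcommand{\Nt}{\mathit{Nt}}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\oplike}[1]{$#1^{\mathrm{op}}$\nobreakdash-like}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcW}{\mathcal{W}}

\begin{document}

\title{Short proofs for Noetherian types of ordered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space has Noetherian type at most $\kappa$ if it has a base in which fewer than $\kappa$ members include any given nonempty open set. Milovich bounded the density of a product of $\mu$-compact GO-spaces by means of its Noetherian type, and deduced that the Noetherian types of compact linear orders are exactly the infinite cardinals other than $\omega_1$ and the weak inaccessibles. We give short, elementary proofs of both theorems under their original hypotheses. For a compact order, it is enough to close a set under taking the endpoints of certain basic open sets. In the general case, one covering argument handles a single factor, and products reduce to single factors.
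\end{abstract}

\maketitle

\section{Introduction}

Weight counts all the members of a base, while Noetherian type counts only those that include a given open set. Throughout, spaces and members of bases are nonempty.

\begin{definition}
Let $X$ be a space, and let $\kappa$ and $\mu$ be infinite cardinals.
\begin{itemize}
\item A base of $X$ is \emph{\oplike{\kappa}} if each of its members, or equivalently each nonempty open set, is included in fewer than $\kappa$ of its members.
\item The \emph{Noetherian type} $\Nt(X)$ is the least infinite $\kappa$ for which such a base exists.
\item $X$ is \emph{$\mu$-compact} if each open cover of $X$ has a subcover with fewer than $\mu$ members.
\item $X$ is a \emph{GO-space} if it is a subspace of a linear order with the order topology. Such a space is Hausdorff and has a base of convex sets.
\end{itemize}
\end{definition}

We write $w(X)$ and $d(X)$ for weight and density, both taken to be infinite. Clearly $d(X)\leq w(X)$ and $\Nt(X)\leq w(X)^+$. Our other terminology follows Engelking~\cite{engelking} and Kunen~\cite{kunen}.

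The invariant $\Nt$ is due to Peregudov~\cite{peregudov97}. Bennett and Lutzer~\cite{BL} showed that the GO-spaces of Noetherian type $\omega$ are the metrizable ones. For higher types, the central result is Milovich's~\cite[Lemma~4.1]{milovich}. It assumes that
\begin{equation}\tag{H}\label{H}
\kappa=\cf\kappa>\omega,\qquad \mu\geq\omega,\qquad\text{and}\qquad \lambda^{<\mu}<\kappa\ \text{ for all }\lambda<\kappa,
\end{equation}
and says that if $X$ is a product of fewer than $\kappa$ many $\mu$-compact GO-spaces and $\Nt(X)\leq\kappa$, then $d(X)<\kappa$. From this he determined which cardinals are Noetherian types of compact linear orders~\cite[Section~5]{milovich}. We reprove these two results as Theorems~\ref{THMmain} and~\ref{THMspectrum}, the first with weight in place of density. We do not revisit his separate metrization theorem and examples for Lindel\"of spaces.

Milovich's proof takes an elementary submodel, finds a box of maximal convex sets that miss it, and argues by cases on the cofinalities on the two sides of each of these sets. For compact factors, later work offers a second route. Kojman, Milovich, and Spadaro~\cite[Lemma~2.16]{KMS} showed, for regular uncountable $\kappa$, that a compact space with $\Nt\leq\kappa$ and a dense set of points of $\pi$-character less than $\kappa$ has weight less than $\kappa$. Compact orders have such dense sets (compare~\cite[Lemma~2.1]{spadaro}). This route rests on a generalization of Mi\v s\v cenko's theorem on point-countable bases, again proved with elementary submodels. It also uses compactness of the whole product, so it does not cover Lindel\"of factors.

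Our starting point is that an open set containing an accumulation point of a set $D$ includes a nonempty interval with endpoints in $D$. So if $D$ is small, only a few basic open sets contain accumulation points of $D$, whatever the characters or $\pi$-characters of those points. For a compact order this gives the bound in one paragraph, with no use of covers or $\pi$-character (Theorem~\ref{THMcompact}). That case is all the classification needs. For a $\mu$-compact GO-space, we cover the accumulation points of $D$ by those few basic sets and the rest of $D$ by singletons (Lemma~\ref{LEMone}). Products then reduce to single factors by an argument that does not involve order (Lemma~\ref{LEMfactor}).

Several ingredients are borrowed. Closing off under witnesses that small families fail to cover is the method of M.~E.~Rudin's proof of Mi\v s\v cenko's theorem (see~\cite{CM}), and it also underlies~\cite[Lemma~2.14]{KMS}. The attention to accumulation points is in the spirit of work on bases in which every infinite set, or every $n$-point set, lies in only countably many members~\cite{BG,peregudov00}. The counting by $\pi$-bases and local $\pi$-bases goes back to~\cite{peregudov97}. The examples in Section~\ref{SECspectrum} are Milovich's; we verify them for completeness.

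\section{Small Noetherian types and small weights}

We shall often use the following count. If $\kappa$ is regular and $\mcB$ is a \oplike{\kappa} base, then for any family of fewer than $\kappa$ nonempty open sets, fewer than $\kappa$ members of $\mcB$ include a set from that family.

\begin{definition}
For a subset $D$ of a GO-space, $\mcI(D)$ is the set of all nonempty open intervals $(a,b)$ with $a,b\in D$.
\end{definition}

\begin{lemma}\label{LEMinterval}
In a GO-space, every neighborhood of an accumulation point of $D$ includes a member of $\mcI(D)$.
\end{lemma}
\begin{proof}
Shrink the neighborhood to a convex one. It contains points $a<c<b$ of $D$, so it includes the nonempty interval $(a,b)$.
\end{proof}

\begin{lemma}\label{LEMweight}
If $\kappa$ is regular and $X$ is a GO-space with $d(X)<\kappa$ and $\Nt(X)\leq\kappa$, then $w(X)<\kappa$.
\end{lemma}
\begin{proof}
Let $D$ be a dense set of size less than $\kappa$. Isolated points belong to $D$, and all other points are accumulation points of $D$. So each member of a \oplike{\kappa} base includes either an open singleton from $D$ or a member of $\mcI(D)$. Such a base therefore has size less than $\kappa$.
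\end{proof}

\begin{theorem}\label{THMcompact}
If $\kappa$ is regular and uncountable and $X$ is a compact linear order with $\Nt(X)\leq\kappa$, then $w(X)<\kappa$.
\end{theorem}
\begin{proof}
Fix a \oplike{\kappa} base $\mcB$. Starting from $\{\min X,\max X\}$ and closing off in $\omega$ steps, we obtain a set $D$ of size less than $\kappa$ such that, for every $J\in\mcI(D)$,
\begin{itemize}
\item $D$ meets $J$, and
\item $\inf U,\sup U\in D$ whenever $J\subseteq U\in\mcB$.
\end{itemize}
By Lemma~\ref{LEMweight}, it is enough to show that $D$ is dense. Suppose $p\notin\overline D$, and let $x<p<y$ be the points of $\overline D$ nearest to $p$ on either side. If $x\notin D$, then $x$ is an accumulation point of $D$. Choose $U\in\mcB$ with $x\in U\subseteq(-\infty,p)$. Lemma~\ref{LEMinterval} gives $\sup U\in D\cap[x,p]$, which forces $x=\sup U\in D$. Thus $x\in D$, and symmetrically $y\in D$. But then $(x,y)\in\mcI(D)$, so $D$ meets $(x,y)$, contrary to the choice of $x$ and $y$.
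\end{proof}

At weight $\omega$ we need the following known fact~\cite{BL,milovich}.

\begin{proposition}\label{PROmetric}
If $X$ is metrizable, then $\Nt(X)=\omega$.
\end{proposition}
\begin{proof}
By paracompactness, for each $n\geq1$ there is a point-finite open cover $\mcU_n$ by nonempty sets of diameter less than $1/n$. The union of these covers is a base. Let $V$ be open and include the ball of radius $1/m$ about $x$. For $n\geq m$, a member of $\mcU_n$ that includes $V$ equals $V$. Only finitely many members of $\bigcup_{n<m}\mcU_n$ contain $x$.
\end{proof}

\section{Products of $\mu$-compact GO-spaces}

This section does not depend on Theorem~\ref{THMcompact}. We begin with a single factor.

\begin{lemma}\label{LEMone}
Assume \eqref{H}. If $X$ is a $\mu$-compact GO-space and $\Nt(X)\leq\kappa$, then $w(X)<\kappa$.
\end{lemma}
\begin{proof}
Fix a \oplike{\kappa} base $\mcB$. For $D\subseteq X$, put
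\[
\mcF(D)=[D]^{\leq1}\cup\{U\in\mcB: J\subseteq U\text{ for some }J\in\mcI(D)\}.
\]
If $\card{D}<\kappa$, then $\card{\mcF(D)}<\kappa$. We first find $D$ of size less than $\kappa$ such that
\begin{equation}\label{EQcover}
\text{every }\mcA\in[\mcF(D)]^{<\mu}\text{ that covers $D$ also covers $X$.}
\end{equation}
Let $\rho$ be the least regular cardinal $\geq\mu$. Then $\rho<\kappa$, since $\mu\leq2^{<\mu}$ and, for singular $\mu$, $\mu^+\leq\mu^{\cf\mu}$. Define $D_\alpha$ for $\alpha\leq\rho$, starting with $\varnothing$ and taking unions at limits. To get $D_{\alpha+1}$, add to $D_\alpha$ one point of $X\setminus\bigcup\mcA$ for each $\mcA\in[\mcF(D_\alpha)]^{<\mu}$ that does not cover $X$. By \eqref{H}, all these sets have size less than $\kappa$. Each member of $\mcF(D_\rho)$ arises from at most two points of $D_\rho$, so each $\mcA\in[\mcF(D_\rho)]^{<\mu}$ is included in $\mcF(D_\alpha)$ for some $\alpha<\rho$. Thus $D=D_\rho$ satisfies \eqref{EQcover}.

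By Lemma~\ref{LEMweight}, it is enough to show that $D$ is dense. Suppose $p\notin\overline D$. For each $x\in X$, choose an open $V_x\ni x$ and a set $F_x\in\mcF(D)$ with $V_x\cap D\subseteq F_x$ and $p\notin F_x$, as follows.
\begin{itemize}
\item If $x$ is an accumulation point of $D$, then $x\neq p$. Let $V_x=F_x$ be a member of $\mcB$ containing $x$ but not $p$. It is in $\mcF(D)$ by Lemma~\ref{LEMinterval}.
\item Otherwise, choose $V_x$ with $\card{V_x\cap D}\leq1$, and let $F_x=V_x\cap D$.
\end{itemize}
Fewer than $\mu$ of the sets $V_x$ cover $X$. The corresponding sets $F_x$ cover $D$ and miss $p$, contrary to \eqref{EQcover}.
\end{proof}

A factor can have larger Noetherian type than the product~\cite{KMS}. However, one suitable point in the other factor prevents this. Recall that a \emph{local $\pi$-base} at $z$ is a family $\mcW$ of nonempty open sets such that every neighborhood of $z$ includes a member of $\mcW$.

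\begin{lemma}\label{LEMfactor}
Let $\kappa$ be regular, and let $Y$ and $Z$ be spaces with $\Nt(Y\times Z)\leq\kappa$. If some $z\in Z$ has a local $\pi$-base $\mcW$ of size less than $\kappa$, then $\Nt(Y)\leq\kappa$.
\end{lemma}
\begin{proof}
Fix a \oplike{\kappa} base $\mcB$ of $Y\times Z$. For $U\in\mcB$ and $W\in\mcW$, let $U_W$ be the largest open $V\subseteq Y$ with $V\times W\subseteq U$. Given an open $O\subseteq Y$ and $y\in O$, choose $U\in\mcB$ with $\langle y,z\rangle\in U\subseteq O\times Z$. Then $y\in U_W\subseteq O$ for some $W\in\mcW$. So the nonempty sets $U_W$ form a base of $Y$. A nonempty open $V$ is included in $U_W$ only if $V\times W\subseteq U$, and this holds for fewer than $\kappa$ pairs $\langle U,W\rangle$.
\end{proof}

\begin{theorem}\label{THMmain}
Assume \eqref{H}. Let $X=\prod_{i\in I}X_i$, where $\card{I}<\kappa$ and each $X_i$ is a $\mu$-compact GO-space. If $\Nt(X)\leq\kappa$, then $d(X)\leq w(X)<\kappa$.
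\end{theorem}
\begin{proof}
Each $X_i$ has a point with a local $\pi$-base of size less than $\kappa$. Indeed, if $\card{X_i}<\mu$, then $X_i$ has at most $2^{<\mu}$ open sets, and any point will do. Otherwise, take $A\subseteq X_i$ of size $\mu$. Fewer than $\mu$ sets, each containing at most one point of $A$, cannot cover $X_i$, so $A$ has an accumulation point. By Lemma~\ref{LEMinterval}, $\mcI(A)$ is a local $\pi$-base there, and it has size at most $\mu<\kappa$.

Taking finitely supported boxes from these local $\pi$-bases, we see that each $\prod_{j\neq i}X_j$ also has a point with a local $\pi$-base of size less than $\kappa$. So $\Nt(X_i)\leq\kappa$ by Lemma~\ref{LEMfactor}, and $w(X_i)<\kappa$ by Lemma~\ref{LEMone}. Since $\kappa$ is regular and $\card{I}<\kappa$, we get $w(X)<\kappa$.
\end{proof}

The applications to products in~\cite{milovich} follow at once.

\begin{corollary}\
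\begin{enumerate}
\item If $X$ is a product of at most $2^{\aleph_0}$ Lindel\"of GO-spaces and $\Nt(X)\leq(2^{\aleph_0})^+$, then $w(X)\leq2^{\aleph_0}$.
\item If $X$ is a product of $\nu$ compact linear orders and $\nu\leq\Nt(X)$, then $w(X)\leq\Nt(X)$. The last inequality is strict if $\nu<\Nt(X)$ and $\Nt(X)$ is regular and uncountable.
\item For a countable product $X$ of compact linear orders, the conditions $\Nt(X)\leq\omega_1$, $\Nt(X)=\omega$, and metrizability are equivalent.
\item If \eqref{H} holds and $\kappa$ is weakly inaccessible, then no product of fewer than $\kappa$ many $\mu$-compact GO-spaces has Noetherian type $\kappa$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{THMmain}. For (1), take $\mu=\omega_1$ and $\kappa=(2^{\aleph_0})^+$. For (2), take $\mu=\omega$, with $\kappa=\Nt(X)^+$ and then $\kappa=\Nt(X)$. For (3), take $\mu=\omega$ and $\kappa=\omega_1$, and use Urysohn's metrization theorem and Proposition~\ref{PROmetric}. For (4), note that $w(X)<\kappa$ gives $\Nt(X)\leq w(X)^+<\kappa$.
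\end{proof}

\section{The spectrum of compact linear orders}\label{SECspectrum}

Unless it is singular, the weight of a compact linear order determines its Noetherian type.

\begin{lemma}\label{LEMvalues}
Let $X$ be a compact linear order of weight $\lambda$.
\begin{enumerate}
\item If $\lambda=\omega$, then $\Nt(X)=\omega$.
\item If $\lambda$ is regular and uncountable, then $\Nt(X)=\lambda^+$.
\item If $\lambda$ is singular, then $\Nt(X)\in\{\lambda,\lambda^+\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1), $X$ is metrizable and Proposition~\ref{PROmetric} applies. In the other cases, combine $\Nt(X)\leq\lambda^+$ with Theorem~\ref{THMcompact}, taking $\kappa=\lambda$ for (2) and $\kappa=\Nt(X)^+$ for (3).
\end{proof}

Milovich's examples~\cite[Theorems~5.1 and~5.3]{milovich} show that both values in (3) occur.

\begin{proposition}\label{PROexamples}
For each singular $\lambda$, there are compact linear orders of Noetherian types $\lambda$ and $\lambda^+$.
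\end{proposition}
\begin{proof}
Put $\theta=\cf\lambda$. The space $\lambda+1$ has weight $\lambda$, so for the first example it suffices to give it a \oplike{\lambda} base. Let $C\subseteq\lambda$ be closed unbounded and of size $\theta$. Take $\{0\}$ and all intervals $(\beta,\alpha]$, where $\beta<\alpha\leq\lambda$, such that either $\beta,\alpha\in C\cup\{\lambda\}$ or $(\beta,\alpha)\cap C=\varnothing$. The first kind supplies local bases at the limit points of $C$, and the second kind does so at all other nonzero points. There are only $\theta$ intervals of the first kind. If $\xi<\gamma\in C$, then any interval of the second kind containing $\xi$ has $\alpha\leq\gamma$. So each $\xi<\lambda$ lies in fewer than $\lambda$ members of this base, and every nonempty open set contains such a $\xi$.

For the second example, choose regular cardinals $\lambda_\alpha\in(\theta,\lambda)$, for $\alpha<\theta$, with supremum $\lambda$. By Ulam's theorem~\cite[Chapter~II, \S6]{kunen}, there are pairwise disjoint stationary sets $S_\alpha\subseteq\theta^+$ of limit ordinals, for $\alpha<\theta$. Form $Y$ from $\theta^++1$ by replacing each $\delta\in S_\alpha$ with a reversed copy of $\lambda_\alpha+1$, and call the least point of that copy $q_\delta$. The order $Y$ is complete and has size $\lambda$, so it is compact and $\Nt(Y)\leq\lambda^+$.

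Suppose $\mcB$ is a \oplike{\lambda} base of $Y$. Each successor ordinal below $\theta^+$ is isolated in $Y$, so it lies in fewer than $\lambda$ members of $\mcB$. Hence there are $\alpha<\theta$ and an unbounded set $E\subseteq\theta^+$ of successor ordinals, each lying in fewer than $\lambda_\alpha$ members of $\mcB$. Choose $\delta\in S_\alpha$ with $\sup(E\cap\delta)=\delta$. Every neighborhood of $q_\delta$ meets $E\cap\delta$, a set of size at most $\theta$. So $q_\delta$ lies in fewer than $\lambda_\alpha$ members of $\mcB$. This is impossible, because $q_\delta$ is the limit of a strictly decreasing sequence of regular length $\lambda_\alpha$ and so has no smaller local base.
\end{proof}

\begin{theorem}\label{THMspectrum}
The Noetherian types of compact linear orders are exactly the infinite cardinals that are neither $\omega_1$ nor weakly inaccessible.
\end{theorem}
\begin{proof}
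The cardinals in question are $\omega$, the singular cardinals, and the successors of uncountable cardinals. By Lemma~\ref{LEMvalues}, no others occur. A one-point space has type $\omega$. For regular uncountable $\lambda$, the space $\lambda+1$ has type $\lambda^+$ by Lemma~\ref{LEMvalues}. Proposition~\ref{PROexamples} supplies the remaining cardinals.
\end{proof}

\end{document}
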